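\documentclass[preprint,amsmath,amssymb,aip,pop]{revtex4}

\usepackage{bm}
\usepackage{amsfonts}

\newcommand{\E}{\mathbf{E}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}

\begin{document}

\title{Three-dimensional Langmuir vortex solitons of arbitrary charge
and an energy barrier against splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three-dimensional vortex solitons of the generalized Zakharov
equation with saturating exponential nonlinearity, previously found
numerically for the topological charge $m=1$. We prove that they exist
for every charge, precisely for the frequency shifts $0<\lambda<1$.
Above a threshold plasmon number, which is less than $1130$ for $m=1$,
the set of least-energy vortices is orbitally stable against
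perturbations that preserve axial symmetry or a rotational symmetry of
sufficiently high order. At large plasmon numbers the $m=1$ vortex has
less energy than two fundamental solitons sharing its plasmons equally.
Under an arbitrary small perturbation, more than half of the plasmons
then stay in one cavity forever. More than $6/7$ stay if the
perturbation preserves central symmetry, as the quadrupole splitting
mode does.
\end{abstract}

\maketitle

\section{Introduction}

Vortex solitons are self-trapped waves whose phase changes by $2\pi m$
around an axis, so that they carry angular momentum \cite{Malomed}.
Saturation of a focusing nonlinearity protects them from collapse, but
usually not from azimuthal perturbations. In saturable optical media,
for example, a ring with the topological charge $m=1$ typically breaks
into two fundamental solitons that fly apart \cite{Firth}. Similar
splitting is found for three-dimensional (3D) electromagnetic vortices
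in pair plasmas \cite{Berezhiani} and for vortex beams in degenerate
plasmas \cite{Maltsev}.

Langmuir waves differ from these examples because their electric field
is a gradient \cite{Zakharov}. For the exponential saturating
nonlinearity, a stable radially symmetric soliton was predicted in
Ref.~\cite{Laedke}. Lashkin \cite{Lashkin} computed a 3D vortex with
$m=1$ in the same model. Its plasmon number $N$, as a function of the
frequency shift $\lambda$, has the minimum $863$. On the increasing
branch his simulations showed no splitting up to $t=400$, the
illustrated case being $N=1347$. Rigorous existence results are known
for Langmuir ground states with power nonlinearity \cite{Colin} and for
real solutions with exponential nonlinearity in a bounded domain
\cite{Bobkov}. For scalar equations, 3D vortices have been constructed
variationally \cite{Benci}. To our knowledge, neither the existence of
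the Langmuir vortex nor any form of its stability has been proved.

In this paper we establish three results. Theorem~1 gives vortex
solitons of all charges and their exact frequency range. Theorem~2 gives
stability for all time within symmetry classes. Theorem~3 imposes no
symmetry on the perturbation and shows that the conservation laws forbid
a large $m=1$ vortex to split into equal fragments. Its proof connects
the problem with the buckling of a clamped plate and uses a construction
from the recent preprint of Dai, Sun and Zhang \cite{DSZ}. We do not
prove orbital stability against arbitrary perturbations; we show that it
cannot come from an energy minimum at fixed $N$.

\section{Model equation}

In dimensionless variables the envelope $\varphi$ of the electrostatic
potential obeys \cite{Zakharov,Lashkin}
\begin{equation}
\Delta\left(i\partial_t\varphi+\Delta\varphi\right)
+\nabla\cdot\left[f(|\nabla\varphi|^2)\nabla\varphi\right]=0,
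\qquad f(s)=1-e^{-s}.
\end{equation}
For $\E=\nabla\varphi$ this reads
\begin{equation}
\label{model}
i\partial_t\E+\Delta\E+\hat P\left[f(|\E|^2)\E\right]=0,
\end{equation}
where $\hat P$ is the orthogonal projection onto curl-free fields. Put
$F(s)=\int_0^sf=s-f(s)$ and
\begin{equation}
N=\int|\E|^2,\qquad T=\int|\nabla\E|^2=\int|\Delta\varphi|^2,\qquad
H=T-\int F(|\E|^2).
\end{equation}
Instead of the Hamiltonian $H$ we mostly use the positive energy
\begin{equation}
K=H+N=T+\int f(|\E|^2).
\end{equation}
Let $X$ be the space of curl-free fields in
$H^1(\mathbb{R}^3;\mathbb{C}^3)$, with $\|\E\|_X^2=N+T$ and
$\varphi\in L^6$. The derivative of the map
$\mathbf a\mapsto f(|\mathbf a|^2)\mathbf a$ has the norm
\begin{equation}
\label{lip}
f(s)+2sf'(s)\le\min(3s,2),\qquad s=|\mathbf a|^2 .
\end{equation}
The nonlinearity is thus globally Lipschitz in $L^2$. Hence all data in
$X$ give unique global solutions, which conserve $N$ and $K$
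(Ref.~\cite{Cazenave}, Sec.~3.3).

In cylindrical coordinates, Eq.~(\ref{model}) has the symmetries
\[
\mathcal R_\alpha:\ \varphi(r,\theta,z)\mapsto
e^{-im\alpha}\varphi(r,\theta+\alpha,z).
\]
The fields fixed by all $\mathcal R_\alpha$ form the space $X_m$ of
vortices
\begin{equation}
\label{ansatz}
\varphi=\Phi(r,z)e^{im\theta},
\end{equation}
with angular momentum $m$ per plasmon. The scalar amplitude of
Ref.~\cite{Lashkin} is proportional to $(-\Delta)^{1/2}\varphi$ and has
the same form. The fields fixed by $\mathcal R_{2\pi/k}$, $k\ge2$, form
a larger space $X_{m,k}$. It admits all perturbations of the vortex
whose azimuthal numbers are multiples of $k$. The evolution preserves
both spaces. The gradients of our functionals commute with the
symmetries, so a critical point within such a space is a critical point
in $X$.

We denote by $I(N)\le I_{m,k}(N)\le I_m(N)$ the infima of $K$ at given
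$N$ in $X$, $X_{m,k}$ and $X_m$. Spreading a field out shows that they
do not exceed $N$. Since $f$ is strictly concave and $f(0)=0$, the ratio
$K(\tau\E)/\tau^2$ strictly decreases with $\tau>0$. Therefore
\begin{equation}
\label{sub}
K(\E)>\frac{N(\E)}{N}\,I(N)\qquad\text{if }0<N(\E)<N,
\end{equation}
and the same holds in each subspace with its own infimum. Next take a
field in $X_m$ with $T/N=\Lambda$ that vanishes outside a set of volume
$v$. Dilating it, adjusting its amplitude and using $f\le1$, we get
\begin{equation}
\label{upper}
I_m(N)\le\min_{\sigma>0}\left(\frac{\Lambda N}{\sigma^2}+v\sigma^3\right)
=\frac53\left(\frac{3v}{2}\right)^{2/5}(\Lambda N)^{3/5}.
\end{equation}

We shall need three facts about a bounded sequence $\E_n$ in $X$. Here
and below we pass to subsequences freely.

(a) If $\int F(|\E_n|^2)\not\to0$, then $\E_n(\cdot+\y_n)$ converges
weakly to some $\V\ne0$ for suitable points $\y_n$. This is the lemma of
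Lions \cite{Lions}, since $F(s)\le s^2/2$.

(b) For such a weak limit, each of the functionals $S=N$, $T$, $\int F$
satisfies
\[
S(\E_n)=S(\V)+S\big(\E_n-\V(\cdot-\y_n)\big)+o(1).
\]
This is the Brezis--Lieb lemma \cite{BL}, which applies because
$0\le F'\le1$.

(c) If $\E_n\in X_{m,k}$ and the distance of $\y_n$ from the axis tends
to infinity, rotation produces $k$ mutually receding copies of $\V$. For
$\E_n\in X_m$ this would hold for every $k$, which is impossible at
bounded $N$. If the distance stays bounded, $\y_n$ may be taken on the
axis, and $\V$ inherits the rotational symmetry.

\section{Vortex soliton solutions}

A stationary solution $\E=\U(\x)e^{i\lambda t}$ satisfies
\begin{equation}
\label{stat}
-\Delta\U+\lambda\U=\hat P\left[f(|\U|^2)\U\right].
\end{equation}
Any solution in $X$ lies in $H^2$ and then, by iteration, in every
Sobolev space $H^l$. It is therefore smooth and vanishes at infinity.

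\medskip\noindent\textbf{Theorem 1.} \emph{For every integer $m$ and
every $0<\lambda<1$, Eq.~(\ref{stat}) has a nonzero solution in $X_m$
with real profile $\Phi$. For other real $\lambda$ it has no nonzero
solution in $X$.}

\medskip\noindent\emph{Proof.} We use the constrained variational method
of Ref.~\cite{Berestycki}. We work with the fields in $X_m$ having real
$\Phi$, that is, those fixed by the symmetry
$\varphi\mapsto\varphi^*(x,-y,z)$. Let
$S=\int F(|\E|^2)-\lambda N$. Since $F(s)/s\to1$ as $s\to\infty$, $S$ is
positive on large multiples of any nonzero field. The bound
$F(s)\le\lambda s/2+Cs^3$ and the Sobolev inequality give
\begin{equation}
\label{sob}
S+\lambda N/2\le C'T^3 .
\end{equation}
Thus $c=\sup S/T^3$ is positive and finite.

The quotient is invariant under dilations, so we take a maximizing
sequence with $T=1$. It is bounded by Eq.~(\ref{sob}). By (a) and (c),
after shifts along the axis it has a weak limit $\U\ne0$. With
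$\tau=T(\U)\in(0,1]$, fact (b) gives
\[
c\le S(\U)+c(1-\tau)^3\le c\left[\tau^3+(1-\tau)^3\right].
\]
Hence $\tau=1$ and $\U$ is a maximizer. Its Euler equation is
$-3c\Delta\U+\lambda\U=\hat P[f\U]$, so $\U(\sqrt{3c}\,\x)$ solves
Eq.~(\ref{stat}).

Conversely, any nonzero solution satisfies, with $s=|\U|^2$,
\begin{equation}
\label{poh}
T+\lambda N=\int sf(s),\qquad T+3\lambda N=3\int F(s).
\end{equation}
The first identity follows on multiplying by $\U^*$. The second is the
usual dilation identity. To justify it in the presence of $\hat P$, we
use the curl-free test field
\[
\nabla(\chi\,\x\cdot\U)=\chi\,[\U+(\x\cdot\nabla)\U]+(\x\cdot\U)\nabla\chi,
\]
where $\chi=\chi(\x/L)$ is a cutoff. The last term tends to zero in
$L^2$ as $L\to\infty$. The first identity gives $\lambda<1$. The
difference of the two gives $2\lambda N=\int(3F-sf)>0$, because
$F\ge sf/2$ by concavity of $f$. $\Box$

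\medskip
We next fix the plasmon number. Define the threshold
\[
N_m=\inf\{N(\E):\ \E\in X_m,\ H(\E)<0\}.
\]
Since $F(s)\le s^{5/3}$ and $\int|\E|^{10/3}\le CN^{2/3}T$, there is
$n_0>0$ such that $H\ge0$ on $X$ whenever $N\le n_0$. On the other hand,
dilation by $\sigma$ turns $H$ into $\sigma T-\sigma^3\int F$. Thus, for
every nonzero $\E\in X_m$,
\begin{equation}
\label{thr}
n_0\le N_m\le N(\E)\left[T(\E)\Big/\int F(|\E|^2)\right]^{3/2}.
\end{equation}
Let $\mathcal G_m(N)$ be the set of minimizers of $K$ in $X_m$ at given
$N$. It is invariant under phase rotations and shifts along the axis.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $m$ be any integer and
$N>N_m$.}

\emph{(i) The set $\mathcal G_m(N)$ is nonempty and consists of
solutions of Eq.~(\ref{stat}). There is $k_0(m,N)$ such that it is
orbitally stable in $X_{m,k}$ for every $k\ge k_0$, and in particular in
$X_m$. That is, for every $\varepsilon>0$, solutions in $X_{m,k}$ that
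start close enough to $\mathcal G_m(N)$ stay within $X$-distance
$\varepsilon$ of it for all $t$.}

\emph{(ii) The frequency shifts of the minimizers strictly increase with
$N$ and tend to $1$ as $N\to\infty$.}

\emph{(iii) $N_1<1130$.}

\medskip\noindent\emph{Proof.} (i) We first show that, if
\begin{equation}
\label{bind}
I_{m,k}(N)<k\,I(N/k),
\end{equation}
then every sequence in $X_{m,k}$ with $N(\E_n)\to N$ and
$K(\E_n)\to J=I_{m,k}(N)$ has a subsequence that converges in $X$ after
shifts along the axis. Since $J<N$, the limit of $H(\E_n)$ is negative,
and (a) provides $\y_n$ and $\V\ne0$. Put $a=N(\V)$.

Suppose that $\y_n$ recedes from the axis. We subtract the $k$ copies of
$\V$ given by (c). The remainder lies in $X_{m,k}$ and its plasmon
number tends to $N-ka\ge0$. Then (b), Eq.~(\ref{sub}) and
Eq.~(\ref{bind}) give the contradiction
\[
J\ge kK(\V)+\frac{N-ka}{N}J
\ge\frac{ka}{N}\,kI(N/k)+\frac{N-ka}{N}J>J .
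\]
So $\y_n$ can be taken on the axis and $\V\in X_{m,k}$. If $a<N$, we
likewise get $J\ge K(\V)+(N-a)J/N>J$. Hence $a=N$ and the convergence is
strong in $L^2$. Since $K(\V)\ge J$, fact (b) shows that it is strong in
$X$.

Minimizers in $X_{m,k}$ therefore exist. They solve Eq.~(\ref{stat}),
the Lagrange multiplier being $1-\lambda$. Their set is stable by the
argument of Cazenave and Lions \cite{CL}. Indeed, if initial data
approach this set, the corresponding solutions, taken at arbitrary
times, form a sequence of the kind just considered. For $k\ge N/n_0$ we
have $kI(N/k)=N$, while $I_m(N)<N$ by Eq.~(\ref{sub}) and the definition
of $N_m$. So Eq.~(\ref{bind}) holds for all such $k$.

It remains to show that for large $k$ every minimizer $\U$ in $X_{m,k}$
lies in $X_m$. (A similar effect of a short period is known for ground
states on product spaces \cite{TTV}.) By Eq.~(\ref{poh}) and $sf\ge F$,
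\begin{equation}
\label{lam}
\lambda\ge-H(\U)/N\ge\lambda_0=1-I_m(N)/N>0 .
\end{equation}
Equation~(\ref{stat}) then gives $\int|\Delta\U|^2\le N$, so $\U$ is
bounded and H\"older continuous uniformly in $k$. Hence there is
$\ell>0$, independent of $k$, such that $|\U(\y)|^2\ge\lambda_0/3$
implies $|\U|^2\ge\lambda_0/6$ in the ball of radius $\ell$ about $\y$.
The same then holds in the $k$ rotated copies of this ball.

Fix an integer $p\ge2$ so large that $p$ disjoint balls of this kind
would carry more than $N$ plasmons. If $k\ge p$, we can choose $p$
copies with angular separations at least $\pi/p$. They are disjoint if
$\y$ is farther than $r_0=p\ell$ from the axis. Consequently
$|\U|^2<\lambda_0/3$ for $r>r_0$.

The field $\mathcal R_\alpha\U$ obeys the same equation and the same
bound. We subtract the two equations and multiply by the conjugate of
$\W=\mathcal R_\alpha\U-\U$. By Eq.~(\ref{lip}),
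\[
T(\W)+\lambda N(\W)\le\lambda_0\int_{r>r_0}|\W|^2+2\int_{r<r_0}|\W|^2 .
\]
The potential of $\W$ contains only the harmonics $m+lk$ with $l\ne0$.
For $k>|m|+1$ the Cartesian components of $\W$ thus contain only
harmonics of modulus at least $k-|m|-1$, and
\[
T(\W)\ge(k-|m|-1)^2r_0^{-2}\int_{r<r_0}|\W|^2 .
\]
For $k>|m|+1+\sqrt2\,r_0$ these inequalities force $\W=0$ for every
$\alpha$. The minimizers in $X_{m,k}$ are then exactly those in $X_m$.

(ii) For $\U\in\mathcal G_m(N)$ the function $K(\sqrt\tau\,\U)$ is
strictly concave in $\tau$, with slope $(1-\lambda)N$ at $\tau=1$. Hence
$I_m(N')<I_m(N)+(1-\lambda)(N'-N)$ for $N'\ne N$. Adding the inequality
with the roles of $N$ and $N'$ exchanged, we obtain
$(\lambda'-\lambda)(N'-N)>0$. Equations (\ref{upper}) and (\ref{lam})
give $1-\lambda=O(N^{-2/5})$.

(iii) Take $\varphi=a(x+iy)(1+|\x|^2)^{-2}$. With
$w=|\x|^2/(1+|\x|^2)$ and the polar angle $\vartheta$, we have
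$|\E|^2=2a^2(1-w)^4[1+4w(2w-1)\sin^2\vartheta]$. Beta integrals give
\[
N=\frac{\pi^2a^2}{4},\quad T=\frac{15\pi^2a^2}{8},\quad
\int|\E|^4=\frac{313\pi^2a^4}{3840},\quad
\int|\E|^6=\frac{80503\pi^2a^6}{1146880}.
\]
The function $h(s)=F(s)/s^2=\int_0^1(1-t)e^{-ts}dt$ is convex and
decreasing. For $a^2=3/2$ the ratio $\int|\E|^6/\int|\E|^4$ is less than
$1.292$. Jensen's inequality with the weight $|\E|^4$ therefore gives
$\int F\ge h(1.292)\int|\E|^4>0.339\int|\E|^4$. Now Eq.~(\ref{thr})
yields $N_1<1130$. $\Box$

\medskip
Part (ii) agrees with the Vakhitov--Kolokolov slope condition \cite{VK}
observed in Ref.~\cite{Lashkin}. By part (iii), the theorem applies at
the plasmon number $1347$ simulated there.

We now turn to splitting, which is caused by low azimuthal numbers. Let
$\beta=4.49340\ldots$ be the first positive root of $\tan\beta=\beta$.
In Appendix~A we show that every $\V\in X$ obeys
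\begin{equation}
\label{FK}
T(\V)\ge\frac{\beta^2}{\rho^2}N(\V)\qquad\text{if}\quad
|\{\V\ne0\}|=\frac{4\pi}{3}\rho^3<\infty ,
\end{equation}
where $|\cdot|$ denotes volume. Minimizing over $\rho$ as in
Eq.~(\ref{upper}), we find
\begin{equation}
\label{drop}
T(\V)+|\{\V\ne0\}|\ge c_0N(\V)^{3/5},\qquad
c_0=\tfrac53(2\pi)^{2/5}\beta^{6/5}.
\end{equation}

Let $X_1^e$ be the subspace of $X_1$ with $\Phi$ even in $z$. This is
the symmetry of the starting profile used in Ref.~\cite{Lashkin}. Its
fields are centrally symmetric, $\E(-\x)=\E(\x)$. Appendix~B exhibits a
field in $X_1^e$ with $v=16\pi/15$ and $\Lambda<37.17$. By
Eq.~(\ref{upper}), the infimum $I_1^e$ of $K$ in this subspace satisfies
\begin{equation}
\label{key}
I_1(N)\le I_1^e(N)\le
\left(\frac45\right)^{2/5}\left(\frac{37.17}{\beta^2}\right)^{3/5}c_0N^{3/5}
<1.3191\,c_0N^{3/5}.
\end{equation}
What matters is that $1.3191<2^{2/5}=1.3195\ldots$

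\medskip\noindent\textbf{Theorem 3.} \emph{There are positive constants
$N_*$, $C$, $\delta$ such that for $N\ge N_*$ the infima $I_1(N)$ and
$I_1^e(N)$ are attained by vortex solitons, and}
\begin{equation}
\label{two}
I_1(N)\le I_1^e(N)<2I(N/2).
\end{equation}
\emph{Let $\U$ be any of these vortices, and let $\E$ solve
Eq.~(\ref{model}) with $\E(0)=\U+\W$, where $\W\in X$ is arbitrary with
$\|\W\|_X^2\le\delta N^{3/5}$. Then for every $t$ there is a point
$\y(t)$ such that}
\begin{equation}
\label{half}
\int_{|\x-\y(t)|<CN^{1/5}}|\E(\x,t)|^2d\x>\tfrac12N(\E).
\end{equation}
\emph{If $\E(0)$ is centrally symmetric, this holds with $\y(t)=0$ and
with $6/7$ in place of $1/2$.}

\medskip\noindent\emph{Proof.} Consider any sequence $\E_n\in X$ with
plasmon numbers $\nu_n\to\infty$ and bounded
$\kappa_n=K(\E_n)/(c_0\nu_n^{3/5})$. Put $R_n=\nu_n^{1/5}$ and
$\E_n(\x)=R_n\uu_n(\x/R_n)$. Then
\[
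N(\uu_n)=1,\qquad T(\uu_n)+\int f_n=c_0\kappa_n,\qquad
f_n=f(R_n^2|\uu_n|^2).
\]
We apply the profile decomposition of bounded sequences in $H^1$
\cite{Gerard}. It gives points $\y_n^j$, with
$|\y_n^i-\y_n^j|\to\infty$ for $i\ne j$, and weak limits $\V_j$ of
$\uu_n(\cdot+\y_n^j)$, such that
\[
\lim_{l\to\infty}\limsup_{n\to\infty}
\Big\|\uu_n-\sum_{j\le l}\V_j(\cdot-\y_n^j)\Big\|_{L^4}=0 .
\]
The fields $\V_j$ belong to $X$. We claim that the fractions
$a_j=N(\V_j)$ satisfy
\begin{equation}
\label{frac}
\sum_ja_j=1,\qquad\sum_ja_j^{3/5}\le\liminf\kappa_n .
\end{equation}

Given $\varepsilon>0$, choose finitely many balls of a large fixed
radius, centered at the $\y_n^j$, outside which the $L^4$ norm of
$\uu_n$ is eventually below $\varepsilon$. The inequality
$s\le(1+s)f(s)$ gives $|\uu_n|^2\le(R_n^{-2}+|\uu_n|^2)f_n$. Since
$f_n\le1$, the integral of $|\uu_n|^2$ outside the balls is at most
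$c_0\kappa_nR_n^{-2}+(c_0\kappa_n)^{1/2}\varepsilon^2$. The balls are
eventually disjoint, and in each of them the convergence is strong in
$L^2$. This proves the first relation. Next,
$f_n(\cdot+\y_n^j)\to1$ almost everywhere on $\{\V_j\ne0\}$. Fatou's
lemma and weak lower semicontinuity, applied in the balls, give
\[
\sum_j\left[T(\V_j)+|\{\V_j\ne0\}|\right]\le c_0\liminf\kappa_n .
\]
With Eq.~(\ref{drop}) this proves the second relation.

In particular $\liminf\kappa_n\ge1$, so $I(N)\ge(1-o(1))c_0N^{3/5}$.
Together with Eq.~(\ref{key}) this gives Eq.~(\ref{two}). The infimum
$I_1(N)$ is attained by Theorem~2. For $I_1^e(N)$ we repeat the
compactness argument of that theorem. The points $\y_n$ lie on the axis
by (c). If they are unbounded, there are two copies of $\V$, at
$\pm\y_n$, and Eq.~(\ref{two}) plays the role of Eq.~(\ref{bind}) with
$k=2$. If they are bounded, we take $\y_n=0$ and conclude as before.

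Now suppose that $\kappa_n\le1.3193$. If all $a_j\le1/2$, then
$\sum a_j^{3/5}\ge2^{2/5}$, contrary to Eq.~(\ref{frac}). So one
fraction, say $a_1$, exceeds $1/2$.

If the $\uu_n$ are also centrally symmetric, $\y_n^1$ must be bounded,
since otherwise its image $-\y_n^1$ would carry a second fraction $a_1$.
Every other profile does have a separate image, so $a_j\le(1-a_1)/2$ for
$j\ge2$. Then Eq.~(\ref{frac}) gives
\[
a_1^{3/5}+2^{2/5}(1-a_1)^{3/5}<2^{2/5}.
\]
The left side is concave in $a_1$. It equals $2^{2/5}$ at $a_1=0$ and
$1.322\ldots$ at $a_1=6/7$. Hence $a_1>6/7$.

It follows that, for large enough $N_*$ and $C$, every field with
\begin{equation}
\label{shell}
N(\E)\ge N_*,\qquad K(\E)\le1.3193\,c_0N(\E)^{3/5}
\end{equation}
has the stated fraction of its plasmons in a ball of radius
$CN(\E)^{1/5}$, centered at the origin in the symmetric case. Otherwise
the counterexamples for $N_*=C=n$ would form a sequence contradicting
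$a_1>1/2$ or $a_1>6/7$.

Finally, $\sqrt{f(x^2)}$ has Lipschitz constant $1$, so
$\sqrt{K(\U+\W)}\le\sqrt{K(\U)}+\|\W\|_X$. Also $N(\U+\W)/N\to1$ as
$N\to\infty$, uniformly in the admitted $\W$. For small $\delta$,
Eq.~(\ref{key}) therefore implies Eq.~(\ref{shell}) at $t=0$ for all
large $N$. By conservation of $N$ and $K$ it holds at all times.
Enlarging $N_*$ and $C$ completes the proof. $\Box$

\medskip
For $\U\in X_1^e$, central symmetry is preserved by all perturbations
that are even in $z$ and have even azimuthal numbers. These include the
quadrupole mode that breaks the optical ring in two \cite{Firth}.

The vortices are not energy minima once all symmetry is dropped. Let
$\U\in X_m$, $m\ne0$, be any nonzero solution, and put
$\E_\alpha=\U\cos\alpha+\U^*\sin\alpha$. By orthogonality $N$ and $T$ do
not depend on $\alpha$, while
\[
|\E_\alpha|^2=|\U|^2+\sin2\alpha\;\mathrm{Re}\left[e^{2im\theta}
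\left(\Phi_r^2+\Phi_z^2-m^2\Phi^2/r^2\right)\right].
\]
At a maximum of $|\Phi|$, which lies off the axis, $\Phi_r/\Phi$ and
$\Phi_z/\Phi$ are imaginary. The expression in parentheses is therefore
nonzero there. Averaging over $\theta$ and using the strict concavity of
$f$, we get $K(\E_\alpha)<K(\U)$ for all small $\alpha\ne0$. Thus no
vortex is a local minimum of $H$ at fixed $N$ in $X$. In scalar models,
vortices that are not minima can be nonlinearly unstable through
radiation even when they are linearly stable \cite{Cuccagna}.

\section{Conclusion}

We have proved that the Zakharov equation with exponential saturation
has 3D vortex solitons of every charge for exactly $0<\lambda<1$. Above
a threshold plasmon number, the least-energy vortices are stable as a
set within symmetry classes. A large singly charged vortex is
energetically bound against decay into two equal solitons, whatever the
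symmetry of the perturbation. These statements hold for unlimited time
in the undamped model.

Some questions remain open. Theorem~3 controls the fraction of trapped
plasmons and not the shape of the field. It does not exclude unequal
splitting, and $N_*$ is not explicit. We have also not proved that the
minimizers are unique up to symmetries or that they coincide with the
branch computed in Ref.~\cite{Lashkin}.

\appendix

\section{Sharp inequality for curl-free fields}

To prove Eq.~(\ref{FK}) we may treat the real and imaginary parts of
$\V$ separately, and dilate so that $\rho=\beta$. Since $\V\in L^1$, its
Fourier transform is bounded. Hence $\V=\nabla u$ with a real
$u\in H^2(\mathbb R^3)$. We must show that
\begin{equation}
\label{goal}
\int\left(|D^2u|^2-|\nabla u|^2\right)\ge0
\qquad\text{if }\Omega=\{\nabla u\ne0\}\text{ has volume }4\pi\beta^3/3 .
\end{equation}
If $u$ itself vanishes outside an open set of this volume, this is the
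P\'olya--Szeg\H{o} buckling inequality, proved in Ref.~\cite{DSZ} by
extending a planar method of Tang and Zhang (see also
Ref.~\cite{Mortazavi}). Here $u$ may be a nonzero constant in holes of
$\Omega$, so we need the construction behind that theorem.

We use the following result of Ref.~\cite{DSZ} in dimension three
(Sec.~2.1, Propositions 2.3 and 2.4, Lemma 2.5 and Theorem 2.6; our $p$
and $C_0$ are their $f$ and $K$). Let $\mu=\pi^2/\beta^2$. There are a
constant $C_0>0$, even functions $p(s)>0$ and $G(s)$, and an odd
function $b(s)$, continuous on $\mathbb R$ and smooth for $s\ne0$, with
these properties. The functions $p'$, $e=p-sp'$, $b'$, $b-sb'$, $G$,
$G'$ and $sG'$ are bounded. For $s>0$ one has $G<C_0$ and
$d=2G-sG'<C_0$, and the quadratic form in $(\xi,\tau,\eta)$
\begin{align*}
\mathcal Q={}&(C_0-e^2)\xi^2+d\,\xi\tau+\tfrac12(C_0+G)\tau^2
+(2b-sb'-2ep')\xi\eta\\
&+(b+G')\tau\eta+(b'-C_0-p'^2+\mu p^2)\eta^2
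\end{align*}
is nonnegative.

Following that work, put $\eta=|\nabla u|$, $s=u/\eta$ and
\[
w=\eta\,p(s),\qquad B=\eta\,b(s),\qquad\mathbf G=G(s)\nabla u .
\]
By the stated bounds these extend to Lipschitz functions of
$(u,\nabla u)$ that vanish at the origin, so they belong to $H^1$. By
density of test functions in $H^1$ and $H^2$, the expression
\[
\mathcal D=\nabla\cdot(B\nabla u)+\Delta u\,\nabla\cdot\mathbf G
-\sum_{i,j}\partial_i\partial_ju\,\partial_iG_j
\]
has zero integral. Almost everywhere outside $\Omega$ we have
$\nabla u=0$ and $D^2u=0$, and hence $\mathcal D=0$ and $\nabla w=0$.

In $\Omega$ we split $D^2u$ with respect to the direction of $\nabla u$.
Let $\xi$ be its normal entry and $\mathbf Z$ its mixed part. Let $\tau$
and $M$ be the trace and the trace-free part of its tangential block.
Differentiation gives
\begin{align*}
|D^2u|^2&=\xi^2+2|\mathbf Z|^2+\tfrac12\tau^2+|M|^2,\\
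|\nabla w|^2&=(p'\eta+e\xi)^2+e^2|\mathbf Z|^2,\\
\mathcal D&=(2b-sb')\xi\eta+(b+G')\tau\eta+b'\eta^2
+d\,(\xi\tau-|\mathbf Z|^2)+G\left(\tfrac12\tau^2-|M|^2\right).
\end{align*}
Therefore
\[
C_0(|D^2u|^2-\eta^2)-|\nabla w|^2+\mu w^2+\mathcal D
=\mathcal Q+(2C_0-e^2-d)|\mathbf Z|^2+(C_0-G)|M|^2 .
\]
The right side is nonnegative where $u>0$, since $\mathcal Q\ge0$
implies $e^2\le C_0$. The left side is invariant under $u\to-u$, and
$\Omega\cap\{u=0\}$ is a null set. Integration over $\Omega$ alone gives
\begin{equation}
\label{cal}
C_0\int\left(|D^2u|^2-|\nabla u|^2\right)\ge
\int_\Omega\left(|\nabla w|^2-\mu w^2\right).
\end{equation}

Although $w$ need not vanish outside $\Omega$, the level-set proof of
the Faber--Krahn inequality still applies. Let $w_*$ be the radial
nonincreasing function on the ball $|\x|<\beta$ that is equimeasurable
with $w|_\Omega$. Let $r(t)$ be the radius of $\{w_*>t\}$. For $t>0$ the
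set $\{w>t\}$ has finite volume at least $4\pi r(t)^3/3$, so its
perimeter is at least $4\pi r(t)^2$.

For $0<\nu<\pi/\beta$ the function $y(r)=1/r-\nu\cot\nu r$ is
nonnegative, increasing and bounded on $[0,\beta]$, and
$(r^2y)'=r^2(y^2+\nu^2)$. Put $Y=y(r(w))$. We use the coarea formula,
the vanishing of $\nabla w$ outside $\Omega$, and
$r(w_*(\x))\le|\x|$ to obtain
\begin{align*}
\int_\Omega|\nabla w|^2&\ge\int_\Omega\left(2wY|\nabla w|-w^2Y^2\right)\\
&\ge\int_0^\infty2t\cdot4\pi r(t)^2y(r(t))\,dt-\int w_*^2\,y(|\x|)^2
=\nu^2\int_\Omega w^2 .
\end{align*}
The last step uses $4\pi r^2y(r)=\int_{|\x|<r}(y^2+\nu^2)$. Letting
$\nu\to\pi/\beta$, we see that the right side of Eq.~(\ref{cal}) is
nonnegative. This proves Eq.~(\ref{goal}).

\section{Trial vortex}

Put $s=x^2+y^2$, $\zeta=4z/3$, $\gamma=16/9$ and
\begin{gather*}
Q=(1-\zeta^2)(1+\zeta^2/3),\qquad q=\max(Q-s,0),\\
\varphi=(x+iy)\,g,\qquad g=q^2+q^3+\tfrac43Qq^4 .
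\end{gather*}
Then $\nabla\varphi\in X_1^e$. Its support is a flattened cavity of
volume $v=\frac{3\pi}{4}\int_{-1}^1Q\,d\zeta=16\pi/15$.

We have $\Delta\varphi=(x+iy)(4sg_{ss}+8g_s+\gamma g_{\zeta\zeta})$.
Regard $g$ as a function of $s$ and $Q$, so that
$g_{\zeta\zeta}^2=Q'^4g_{QQ}^2+Q''\partial_\zeta(Q'g_Q^2)$. Integration
by parts gives $\Lambda=T/N=\mathcal A/\mathcal B$, where
\begin{align*}
\mathcal A&=\int_0^1\left[16P_1+8\gamma Q'^2P_2
+\gamma^2\left(Q'^4P_3-Q'Q'''P_4\right)\right]d\zeta,\\
\mathcal B&=\int_0^1\left[4P_5+\gamma Q'^2P_4\right]d\zeta .
\end{align*}
The $P_i$ are the following integrals over $0<s<Q$:
\begin{align*}
P_1&=\int s^3g_{ss}^2\,ds=Q^4+\tfrac65Q^5+\tfrac35Q^6+\tfrac{16}{15}Q^7
+\tfrac{48}{35}Q^8+\tfrac{32}{35}Q^{10},\\
P_2&=\int s^2g_{sQ}^2\,ds=\tfrac43Q^3+2Q^4+\tfrac65Q^5+\tfrac{112}{45}Q^6
+\tfrac{80}{21}Q^7+\tfrac{10112}{2835}Q^9,\\
P_3&=\int s\,g_{QQ}^2\,ds=2Q^2+4Q^3+3Q^4+\tfrac{112}{15}Q^5
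+\tfrac{208}{15}Q^6+\tfrac{5888}{315}Q^8,\\
P_4&=\int s\,g_Q^2\,ds=\tfrac13Q^4+\tfrac35Q^5+\tfrac3{10}Q^6
+\tfrac{88}{105}Q^7+\tfrac{19}{21}Q^8+\tfrac{2056}{2835}Q^{10},\\
P_5&=\int s^2g_s^2\,ds=\tfrac2{15}Q^5+\tfrac15Q^6+\tfrac3{35}Q^7
+\tfrac{64}{315}Q^8+\tfrac4{21}Q^9+\tfrac{64}{567}Q^{11}.
\end{align*}

The remaining integrals are rational numbers. Let
$u_n=\int_0^1Q^nd\zeta$ and $v_n=\int_0^1\zeta^2Q^nd\zeta$, so that
$u_0=1$ and $v_0=1/3$. Integrating the derivatives of $\zeta Q^n$ and
$\zeta^3Q^n$, we get
\[
(4n+1)u_n=4n\left(u_{n-1}-\tfrac13v_{n-1}\right),\qquad
(4n+3)v_n=4n\left(\tfrac53v_{n-1}+u_n-u_{n-1}\right).
\]
The other moments follow from
\[
Q'^2=\tfrac{16}{9}\zeta^2(4-3Q),\qquad\zeta^4=3(1-Q)-2\zeta^2,\qquad
\int_0^1Q^nQ'Q'''d\zeta=\frac{8u_{n+1}}{n+1}.
\]
To within $10^{-6}$, the required values are
\[
\begin{array}{c|ccc}
n&\ \int_0^1Q^n\ &\ \int_0^1Q^nQ'^2\ &\ \int_0^1Q^nQ'^4\ \\ \hline
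2& & &0.561775\\
3& &0.204289&0.278003\\
4&0.461722&0.144990&0.158220\\
5&0.423741&0.109423&0.098913\\
6&0.393995&0.086205&0.066156\\
7&0.369851&0.070100& \\
8&0.349731&0.058408&0.034094\\
9&0.332617&0.049613& \\
10&0.317823&0.042806& \\
11&0.304864& &
\end{array}
\]
Summation gives
\begin{align*}
\mathcal A&\simeq37.9413+10.8179\,\gamma+(5.00342-1.38940)\,\gamma^2
\simeq68.595,\\
\mathcal B&\simeq1.343292+0.282484\,\gamma\simeq1.84549 .
\end{align*}
Allowing for rounding, $\mathcal A<68.596$ and $\mathcal B>1.84547$.
Hence $\Lambda<37.17$, as used in Eq.~(\ref{key}).

\end{document}
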